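# Chevalley restriction for commuting schemes: a uniform bound on the characteristic and the exact range for orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Chevalley restriction theorem for the scheme of commuting $d$-tuples in $\mathfrak{gl}_n$ and $\mathfrak{sp}_n$ in every characteristic above an explicit bound independent of $d$. The previous bound was doubly exponential in $d$. For orthogonal groups, the theorem as stated in the literature is false, even in characteristic zero. In characteristic zero or above our bound, it holds exactly when $n\le 6$, or $d\le 3$, or $d=4$ and $n\in\{8,10,12\}$. In characteristic zero, a simple Lie algebra satisfies the Chen–Ngô conjecture for all $d$ if and only if it has type $A$ or $C$.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p\ne2$, possibly $p=0$. Let $G$ be a reductive group over $K$ with Lie algebra $\mathfrak g$. Let $\mathfrak t$ be the Lie algebra of a maximal torus $T$, and put
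$$W=N_G(T)/T,\qquad N=\dim\mathfrak g,\qquad r=\dim\mathfrak t.$$
Let $R(d)=K[\mathfrak g^d]$, and let $I(d)$ be the ideal generated by the coordinates of all brackets $[X_i,X_j]$. Then $A(d)=R(d)/I(d)$ is the coordinate ring of the commuting scheme. We often omit $d$, and subscripts on these rings denote degrees. Chen and Ngô [CN1] conjectured that the restriction map
$$\Phi:A(d)^G\longrightarrow K[\mathfrak t^d]^W$$
is an isomorphism.

### Previous results

For $p=0$, the conjecture is known for $GL_n$ (Vaccarino [V], Domokos [Dm]), for $Sp_n$ (Chen–Ngô [CN2]), and for $d=2$ (Li–Nadler–Yun [LNY]). Song, Xia and Xu [SXX] state it as a theorem for $O_n$ and $SO_n$, for all $n$ and $d$.

For $d=2$, Sempliner and Yang [SY] prove that the commuting scheme is normal and Cohen–Macaulay. For classical groups they need only that $p$ be zero or exceed the Coxeter number.

For $d\ge3$ and $p>0$, the best general result I know is due to Xia [X]. Write
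$$\rho_d=\operatorname{reg}A(d)=\max\{j:\operatorname{Tor}^{R(d)}_i(A(d),K)_{i+j}\neq0\text{ for some }i\}.$$
For connected classical groups, Xia proves that $I(d)$ has a good filtration when
$$p>2(n-1)\rho_d+d(n^3-n)/3. \tag{1}$$
Using [V] and [SXX], Xia concludes that $\Phi$ is an isomorphism for $GL_n$, $Sp_n$, $O_n$ and $SO_n$ when
$$p>(2n-2)\,12^{2^{dN-4}}+d(n^3-n)/3. \tag{2}$$
No prime satisfies either condition for all $d$.

### New results

Let $h$ be the largest Coxeter number of a simple factor of $G$. Let $\kappa=3$ if $G$ has a factor of type $G_2$, and $\kappa=2$ otherwise. Put $e=\min(d,N)$, and consider the condition
$$p\ \ge\ \kappa\rho_e+(2e+1)(h-1). \tag{$*$}$$
It does not depend on $d$ once $d\ge N$.

**Theorem A.** *Let $G$ be any connected reductive group that is not a torus. If $(*)$ holds, then $I(d)$ and $A(d)$ have good filtrations, and $R(d)^G\to A(d)^G$ is surjective.*

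Call a pair $(n,d)$ **bad** if
$$n\ge7,\qquad d\ge4,\qquad (n,d)\notin\{(8,4),(10,4),(12,4)\}.$$

**Theorem B.** *Let $G$ be $GL_n$ or $Sp_n$ with $n\ge2$, or $O_n$ or $SO_n$ with $n\ge3$.*

1. *Suppose that $p=0$ or that $(*)$ holds. Then $\Phi$ is an isomorphism, unless $G$ is orthogonal and $(n,d)$ is bad.*
2. *Suppose that $G$ is orthogonal, $(n,d)$ is bad, and $p=0$ or $p\ge29$. Then $\Phi$ is not injective, and $A(d)^G$ is not reduced.*

**Theorem C.** *Let $p=0$ and let $G$ be connected and simple. Then $\Phi$ is an isomorphism for all $d$ if and only if $G$ has type $A$ or $C$, including $B_2=C_2$ and $D_3=A_3$. In every other type, the Gram determinant $\det\big((X_i,X_j)\big)_{1\le i,j\le r+1}$ of the Killing form is a nonzero element of $\ker\Phi$ for $d=r+1$.*

**The explicit bound.** For classical $G$ and $d\ge2$, put $\delta=\lfloor e/2\rfloor(N-r)$. We show in §2 that $(*)$ holds whenever
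$$p\ \ge\ 2\min\Big\{12^{2^{eN-4}},\ 2^{(\delta+1)2^{eN-\delta-1}}\Big\}+(2e+1)(h-1). \tag{3}$$
Taking $e=N$ gives one bound valid for every $d$. Also, (1) implies $(*)$ and (2) implies (3), so no prime covered by [X] is lost. The bound (3) is still doubly exponential in a power of $n$, and I do not claim that it is sharp. For $d=2$, the bound of [SY] is much better.

**The correction.** Theorem B(2) disproves the Chen–Ngô conjecture. It contradicts the characteristic zero theorem of [SXX] and the orthogonal case of [X, Theorem 1.2(2)]. The statement that fails is the degree bound [SXX, Lemma 3.3]. The smallest orthogonal counterexample is $\det(\operatorname{tr}X_iX_j)$ for four commuting skew-symmetric $7\times7$ matrices.

This example was suggested by the Cachazo–Douglas–Seiberg–Witten conjecture on anticommuting variables [CDSW, W, EK, E]. Our proof for orthogonal groups does not use those papers, and §5 shows that they confirm the example independently. Chang [Ch] recently found that a super analogue of $\Phi$ fails for $\mathfrak{so}_7$, while quoting the ordinary orthogonal case as known.

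## 2. Good filtrations, uniformly in $d$

In this section $p>0$. Let $H$ be a connected reductive group. Call an $H$-module *good* if it has a filtration by induced modules $\nabla(\mu)$. For graded modules this is meant degree by degree.

Call a finite-dimensional $H$-module *small* if all its weights $\mu$ satisfy
$$\langle\mu,\alpha_0^\vee\rangle\le p-h_0+1$$
for every irreducible component of the root system. Here $\alpha_0^\vee$ is the highest coroot and $h_0$ is the Coxeter number of the component. Subquotients and extensions of small modules are small.

We use two standard facts [J, II.4–II.5].

* **(G1)** Tensor products, extensions and direct summands of good modules are good. So is the quotient of a good module by a good submodule. If $M$ is good, then $H^1(H,M)=0$.
* **(G2)** A small module is a direct sum of modules $\nabla(\mu)$ that are simple. Their characters are given by Weyl's formula.

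**Lemma 2.1.** *Let $E$ be a finite-dimensional $H$-module with $\Lambda E$ good. Let $M$ be a finitely generated graded $S(E)$-module with a compatible $H$-action. If all the modules $\operatorname{Tor}_i^{S(E)}(M,K)$ are good, then $M$ is good.*

*Proof.* We show that $M_j$ is good by induction on $j$. The degree $j$ part of the Koszul complex has terms $\mathsf K_i=M_{j-i}\otimes\Lambda^iE$, which are good for $i\ge1$. Let $\mathsf B_i\subset\mathsf Z_i\subset\mathsf K_i$ be its boundaries and cycles. By hypothesis, $\mathsf Z_i/\mathsf B_i$ is good.

We have $\mathsf B_i=0$ for large $i$. If $\mathsf B_i$ is good, then so is $\mathsf Z_i$. If also $i\ge1$, then $\mathsf B_{i-1}\cong\mathsf K_i/\mathsf Z_i$ is good. By descending induction, $\mathsf Z_0=M_j$ is good. ∎

### Proof of Theorem A

It suffices to prove that $I(d)$ and $A(d)$ are good. Surjectivity then follows from $H^1(G,I(d))=0$.

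**Step 1: $d\le N$.** As in [X], we use the Koszul complex, but we estimate weights directly. Put $U=K^e$ and $E=\mathfrak g^*\otimes U$, so that $R(e)=S(E)$.

The coroot $\alpha_0^\vee$ is dominant, and $\sum_{\beta>0}\langle\beta,\alpha_0^\vee\rangle=2(h_0-1)$. Also $\langle\beta,\alpha_0^\vee\rangle\le\kappa$ for every root $\beta$. Hence every weight $\mu$ of $S^jE\otimes\Lambda E$ satisfies
$$\langle\mu,\alpha_0^\vee\rangle\le\kappa j+2e(h_0-1).$$
By $(*)$, this module is small for $j\le\rho_e$.

The module $\operatorname{Tor}_i(A(e),K)_{i+j}$ is a subquotient of $S^jE\otimes\Lambda^iE$, and it vanishes for $j>\rho_e$. So all Tor modules of $A(e)$ are small, and so are those of $I(e)$. By Lemma 2.1, $A(e)$ and $I(e)$ are good.

**Step 2: adding the action of $GL_N$.** Now let $d>N$, so that $e=N$. Identify $\mathfrak g^N$ with $\operatorname{Hom}(U,\mathfrak g)$, with generic element $Y$. The group $H=G\times GL(U)$ acts on it and preserves $I(N)$.

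The $GL(U)$-weights of $S^jE\otimes\Lambda E$ have all coordinates between $0$ and $j+N$. Condition $(*)$ gives $\rho_N+N\le p-N+1$. So the modules shown to be small in Step 1 are small for $H$.

Consider the $H$-equivariant surjection of $R(N)$-modules
$$F=R(N)\otimes\mathfrak g^*\otimes U\otimes U\longrightarrow I(N),\qquad \xi\otimes u\otimes v\longmapsto\xi([Yu,Yv]),$$
and let $M$ be its kernel. The module $\mathfrak g^*\otimes U\otimes U$ is small. By the long exact sequence, all Tor modules of $M$ are small. Lemma 2.1 shows that $M$, $I(N)$ and $A(N)$ are good $H$-modules.

**Step 3: passing from $N$ to $d$.** For an $H$-module $L$, put
$$\mathcal E(L)=(L\otimes K[U^d])^{GL(U)}.$$
The $GL(U)$-module $K[U^d]=S(U^*)^{\otimes d}$ is good. The induced modules of $H$ are the products $\nabla_G(\mu)\otimes\nabla_{GL(U)}(\lambda)$, so good $H$-modules are good for $GL(U)$. By (G1), $\mathcal E$ preserves short exact sequences whose kernel is good.

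The functor $\mathcal E$ sends $\nabla_G(\mu)\otimes\nabla_{GL(U)}(\lambda)$ to a finite direct sum of copies of $\nabla_G(\mu)$. Hence it sends good $H$-modules to good $G$-modules.

Let $u_1,\dots,u_d$ be the generic vectors of $U^d$, and regard $Y$ as $N$ covectors. In every characteristic, the $GL(U)$-invariants of vectors and covectors are generated by their pairings [DP]. Thus $\mathcal E(R(N))$ is generated by the coordinates of the elements $X_k=Yu_k$. Since $\dim U=\dim\mathfrak g$, every tuple in $\mathfrak g^d$ has this form. Therefore $\mathcal E(R(N))=R(d)$.

Apply the same theorem to invariants that are linear in each of two additional covectors. It shows that $\mathcal E(F)$ is generated over $R(d)$ by the elements $\xi\otimes u_k\otimes u_l$. These map to $\xi([X_k,X_l])$.

Since $M$ is good, $\mathcal E(F)\to\mathcal E(I(N))$ is onto. So $\mathcal E(I(N))=I(d)$. Since $I(N)$ is good, it follows that $\mathcal E(A(N))=A(d)$. Both are therefore good $G$-modules. ∎

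**Remark.** For connected classical $G$, [X] also treats the kernel of $K[M_n^d]\to A(d)$. Since $\mathfrak g$ is a direct summand of $M_n$, this kernel is the direct sum of $I(d)$ and a summand of $K[M_n^d]$. The module $K[M_n^d]$ is good [X, Proposition 2.7]. So this kernel is also good under $(*)$.

### Proof that (3) implies $(*)$

Let $J$ be an ideal generated by quadrics in $v\ge4$ variables, of height $c<v$. In every characteristic,
$$\operatorname{reg}J\le12^{2^{v-4}}+1\qquad\text{and}\qquad \operatorname{reg}J\le(2^c+c+1)^{2^{v-c-1}}\le2^{(c+1)2^{v-c-1}},$$
by [CFN, Example 3.6] and [CS, Corollary 2.6] respectively. The last expression is nonincreasing in $c$.

For classical $G$ and $p\neq2$, the variety of commuting pairs has codimension $N-r$ in $\mathfrak g^2$ [Le]. Using $\lfloor e/2\rfloor$ disjoint pairs, we see that $I(e)$ has height at least $\delta$. Now take $v=eN$ and use $\rho_e=\operatorname{reg}I(e)-1$. ∎

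## 3. A generating function for the invariants

This section follows ideas of [V], [CN2] and [SXX]. We give proofs, so that nothing below depends on [SXX].

Let $G$ be $GL_n$, $Sp_n$ or $O_n$. Let $C\subset A^G$ be the image of $R^G$, and let $X=(X_1,\dots,X_d)$ be the tautological commuting tuple over $A$.

The algebra $K[M_n^d]^G$ is generated by the coefficients of the characteristic polynomials of words in the matrices and, for $Sp_n$ and $O_n$, their adjoints [Dn, Z]. Since $\mathfrak g$ is a direct summand of $M_n$, the algebra $C$ is generated by the coefficients of the characteristic polynomials of monomials in $X$.

Let $\mathfrak m$ be the maximal ideal of $K[[x_1,\dots,x_d]]$, and write $\bar f(x)=f(-x)$. Call $f$ *even* if $\bar f=f$, and *odd* if $\bar f=-f$. The matrix $f(X)$ has entries in the degree completion of $A$. For $Sp_n$ and $O_n$, its adjoint is $\bar f(X)$.

Define a group $\mathcal U$ and a multiplicative function $\nu$ on it as follows.

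* For $GL_n$, let $\mathcal U=1+\mathfrak m$ and $\nu(f)=\det f(X)$.
* For $Sp_n$ and $O_n$, let $\mathcal U$ consist of the even elements of $1+\mathfrak m$. Let $\nu(f)=\sqrt{\det f(X)}$, the root with constant term $1$.

Every element of $\mathcal U$ is a square in $\mathcal U$. Write $f=1+\sum f_\alpha x^\alpha$, and give the variable $f_\alpha$ *weight* $|\alpha|$. The component $\nu_m(f)\in C_m$ is a polynomial of weight $m$ in the $f_\alpha$. The *degree* of such a polynomial means its ordinary degree in the $f_\alpha$.

**Lemma 3.1.** *The values of $\nu_m$, or equivalently its coefficients, span $C_m$. We have $\Phi(C)=K[\mathfrak t^d]^W$. The kernel of $\Phi$ on $C_m$ is spanned by the coefficients in $\nu_m$ of the monomials of degree greater than $r$.*

*Proof.* The span of all the $\nu_m(f)$ is a subalgebra, because $\nu_i(f)\nu_j(g)$ is the coefficient of $s^i$ in $\nu_{i+j}(f(sx)g(x))$. For a nonconstant monomial $a$, the element $\det(1+a(X))$ equals $\nu(1+a)$ for $GL_n$, and $\nu((1+a)(1+\bar a))$ otherwise. So this subalgebra is $C$.

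Identify $\mathfrak t^d$ with the space of $r$-tuples $z_1,\dots,z_r\in K^d$ of joint eigenvalues. The group $W$ acts by permutations for $GL_n$, and by all signed permutations otherwise. We have
$$\Phi(\nu(f))=f(z_1)\cdots f(z_r).$$
For $k\le r$, the coefficient of $f_{\alpha_1}\cdots f_{\alpha_k}$ is the $S_r$-orbit sum of $z_1^{\alpha_1}\cdots z_k^{\alpha_k}$. These orbit sums form a basis of $K[\mathfrak t^d]^W$. For $k>r$, the coefficient is zero. The remaining claims follow. ∎

For orthogonal groups, write $A^{SO_n}=A^{O_n}\oplus A^-$, where $O_n$ acts on $A^-$ by the determinant. Define $R^-$ and $K[\mathfrak t^d]^-$ in the corresponding way. Let $C^-\subset A^-$ be the image of $R^-$.

**Lemma 3.2.** *The map $\Phi:C^-\to K[\mathfrak t^d]^-$ is bijective.*

*Proof.* For odd $n$ both spaces vanish, so let $n=2r$. By [Lo1], $K[M_n^d]^{SO_n}$ is generated by the $O_n$-invariants and the coefficients of the polynomials $\operatorname{Pf}\sum_i s_i(w_i-w_i^t)$, where the $w_i$ are words in the matrices and their transposes. So $C^-$ is generated as a $C$-module by the homogeneous components of $\operatorname{Pf}b(X)$, for $b$ odd.

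For $g\in\mathcal U$, the matrix $g(X)$ is symmetric, and hence
$$\nu(g^2)\operatorname{Pf}b(X)=\operatorname{Pf}\big((g^2b)(X)\big).$$
By Lemma 3.1, $C^-$ is therefore spanned by the coefficients of the degree $r$ form $b\mapsto\operatorname{Pf}b(X)$. On $\mathfrak t^d$, this form is a nonzero constant times $b(z_1)\cdots b(z_r)$. The coefficients of that product form a basis of $K[\mathfrak t^d]^-$. ∎

### Proof of Theorem B(1) for $GL_n$ and $Sp_n$

We have $C=A^G$, by Theorem A if $p>0$ and by complete reducibility if $p=0$. For $GL_n$, the function $\nu$ has degree at most $n=r$. For $Sp_n$ with symplectic matrix $J$, we have $\nu(f)=\operatorname{Pf}(Jf(X))/\operatorname{Pf}J$, which has degree at most $r$. Now apply Lemma 3.1. ∎

## 4. Orthogonal groups

Let $G=O_n$, so that $r=\lfloor n/2\rfloor$. For $a\in\mathfrak m$ and odd $b,c$, put
$$Q(a,b,c)=(1+a)(1+\bar a)+bc\ \in\mathcal U.$$
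The $2n\times2n$ matrix
$$\Omega(a,b,c)=\begin{pmatrix}b(X)&1+a(X)\\-1-a(X)^t&c(X)\end{pmatrix}$$
is skew-symmetric. Its blocks commute, so its determinant is $\det Q(a,b,c)(X)$. Hence
$$\nu(Q(a,b,c))=\operatorname{Pf}\Omega(a,b,c)\big/\operatorname{Pf}\Omega(0,0,0). \tag{4}$$

Let $\mathcal Z_n$ be the space of polynomials $Z$ in the $f_\alpha$ such that $Z(Q(a,b,c))$ has degree at most $n$ in the coefficients of $a,b,c$.

Say that $Z$ is *realized* for $(n,d)$ if $Z=\ell\circ\nu_m$ for some $m$ and some linear form $\ell$ on $C_m$. By (4), realized polynomials lie in $\mathcal Z_n$. By Lemma 3.1,
$$\Phi|_C\text{ is injective}\iff\text{every realized polynomial has degree at most }r. \tag{5}$$

### 4.1. The pairs for which the theorem holds

**Proposition 4.1.** *If $\mathcal Z_n$ contains a polynomial of degree $D>r$, then $(n,d)$ is bad.*

*Proof.* Choose $m\ge2$ such that this polynomial involves only the $f_\alpha$ with $|\alpha|\le m$. Let $\mathcal V$ be the finite-dimensional space of elements of $\mathcal Z_n$ that involve only these variables and have degree at most $D$. Let $\mathcal L\neq0$ be the space of their homogeneous parts of degree $D$.

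Consider the substitutions $x_i\mapsto\gamma_i(x)$, where the $\gamma_i$ are odd and the linear part is invertible and upper triangular. They act linearly on $f-1$ and on $(a,b,c)$, and they commute with $Q$. Their $m$-jets form a connected solvable algebraic group $\Gamma$, which acts compatibly on $\mathcal V$ and $\mathcal L$. By the Lie–Kolchin theorem, $\Gamma$ has an eigenvector $L\in\mathcal L$.

Modulo $\mathfrak m^{m+1}$, a general $f\in\mathcal U$ is $\Gamma$-equivalent to one of the form $1+\sum q_ix_i^2$. To see this, first diagonalize the quadratic part by completing squares. Its partial derivatives generate $\mathfrak m$. So the terms of degree $4,6,\dots$ can be removed in turn by substitutions $x\mapsto x+v(x)$, with $v$ homogeneous of degree $3,5,\dots$.

It follows that $L(1+\sum q_ix_i^2)$ is not identically zero. Lift $L$ to an eigenvector $Z\in\mathcal V$ of the diagonal torus. Distinct monomials in the $q_i$ have distinct torus characters. So, after rescaling $Z$,
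$$Z\Big(1+\sum q_ix_i^2\Big)=q_1^{\lambda_1}\cdots q_d^{\lambda_d},\qquad \sum\lambda_i=D,$$
and the substitution $x_i\mapsto y_ix_i$ multiplies $Z$ by $\prod y_i^{2\lambda_i}$. Permutations of the variables preserve $\mathcal Z_n$, so we may assume $\lambda_1\ge\lambda_2\ge\cdots$. Put $\lambda_i=0$ and $x_i=0$ for $i>d$.

Let $u\in\mathfrak m$ be an even series in $x_4,\dots,x_d$, and take
$$a=u+\sqrt{-1}\,y_1x_1,\qquad b=y_2x_2+\sqrt{-1}\,y_3x_3,\qquad c=y_2x_2-\sqrt{-1}\,y_3x_3.$$
These depend linearly on $(u,y_1,y_2,y_3)$, and $Q(a,b,c)=(1+u)^2+\sum_{i\le3}y_i^2x_i^2$. Therefore
$$Z(Q(a,b,c))=y_1^{2\lambda_1}y_2^{2\lambda_2}y_3^{2\lambda_3}Z'(u),\qquad Z'(u)=Z\big((1+u)^2+x_1^2+x_2^2+x_3^2\big).$$
The polynomial $Z'$ is nonzero, because $1+x_4^2+\dots+x_d^2$ is a square. Hence
$$n\ \ge\ 2(\lambda_1+\lambda_2+\lambda_3)+\deg Z'. \tag{6}$$

If $\lambda_4=0$, this gives $n\ge2D\ge2r+2$, which is false. So $d\ge4$ and $\lambda_4\ge1$. Then $Z'(0)=0$, so $\deg Z'\ge1$, and (6) gives
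$$n\ge6\lambda_4+1\ge7.$$

Finally, suppose that $d=4$ and $n=2r$. Then (6) gives $r>D-\lambda_4$. Since $D>r$, we get $\lambda_4\ge2$, and so $n\ge13$. ∎

### Proof of Theorem B(1) for orthogonal groups

The map $R^{SO_n}\to A^{SO_n}$ is onto, by Theorem A or by complete reducibility. Since $p\ne2$, it follows that $C=A^{O_n}$ and $C^-=A^-$. If $(n,d)$ is not bad, then Lemma 3.1, (5) and Proposition 4.1 give the result for $O_n$. Lemma 3.2 then gives it for $SO_n$. ∎

### 4.2. All the relations in characteristic zero

The next proposition says that the degree bound coming from (4) accounts for every relation in $A^{O_n}$. Pfaffian forms of the relations among orthogonal matrix invariants also appear in [Lo2].

**Proposition 4.2.** *Let $p=0$. Every $Z\in\mathcal Z_n$ that is homogeneous of some weight $m$ is realized.*

*Proof.* **Step 1: the fundamental theorems.** Let $\mathcal F$ be the free associative algebra without unit on $x_1,\dots,x_d$, with the anti-involution $x_i^*=-x_i$. Let $\tilde P$ be the symmetric algebra of
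$$\mathcal F\big/\operatorname{span}\{uv-vu,\ u-u^*\},$$
and write $\tau(u)$ for the class of $u$. Evaluating $\tau$ as the trace gives a map
$$\mathrm{ev}_n:\tilde P\to K[\mathfrak{so}_n^d]^{O_n}.$$

A *diagram sum* of size $k$ is an element of $\tilde P$ obtained as follows. Take two rows of $k$ vertices. Choose a perfect matching of all $2k$ vertices, with edges oriented and labelled by nonempty words. For $\sigma\in S_k$, also join the $i$-th top vertex to the $\sigma(i)$-th bottom vertex. This produces a union of cycles. Multiply the labels around each cycle, reading $w^*$ when an edge $w$ is traversed backwards, and apply $\tau$. Take the product over the cycles, and sum over $\sigma$ with the sign $\operatorname{sgn}\sigma$.

The fundamental theorems for orthogonal matrix invariants [P, §§7–8], specialized to skew-symmetric matrices, say the following.

* The map $\mathrm{ev}_n$ is onto.
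* Every equivariant polynomial map $\mathfrak{so}_n^d\to M_n$ is a combination of words, possibly empty, with invariant coefficients.
* The ideal $\ker\mathrm{ev}_n$ is generated by the diagram sums of size $n+1$.

The last statement is the matrix form of Weyl's theorem that the relations among scalar products are generated by the minors of size $n+1$. It implies that $\mathrm{ev}_{n'}$ is injective in degrees at most $n'$.

**Step 2: a generating function for diagram sums.** For $a,b,c\in\mathcal F$ with $b^*=-b$ and $c^*=-c$, define $\pi_j=\pi_j(a,b,c)\in\tilde P$ by
$$\sum_j\pi_jt^j=\exp\Big(\tfrac12\,\tau\operatorname{Tr}\log(1+t\,\Xi)\Big),\qquad \Xi=\begin{pmatrix}a&-b\\c&a^*\end{pmatrix}.$$
Here $\operatorname{Tr}$ is the sum of the two diagonal entries. We claim that every diagram sum of size $k$ is a linear combination of elements $\pi_k(a,b,c)$.

Evaluate on skew matrices of a large size $n'$. Work in the exterior algebra on $\theta_1,\eta_1,\dots,\theta_{n'},\eta_{n'}$. Let $\langle\omega\rangle$ be the coefficient of $\theta_1\eta_1\cdots\theta_{n'}\eta_{n'}$ in $\omega\exp(\sum\theta_i\eta_i)$. Then
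$$\langle\theta_{i_1}\eta_{j_1}\cdots\theta_{i_k}\eta_{j_k}\rangle=\det(\delta_{i_s,j_{s'}})_{s,s'}.$$
So a diagram sum evaluates to $\pm\langle q_1\cdots q_k\rangle$. An edge labelled $w$ contributes the factor $\theta^tw\theta$ if it lies in the top row, $\eta^tw\eta$ if it lies in the bottom row, and $\theta^tw\eta$ if it runs from top to bottom.

The factors $q_i$ commute. By polarization, their product is a linear combination, independent of $n'$, of powers $q^k$ with
$$q=\theta^ta\eta+\tfrac12\theta^tb\theta+\tfrac12\eta^tc\eta.$$
By the exterior algebra formula for the Pfaffian,
$$\langle\exp(tq)\rangle=\frac{\operatorname{Pf}\Omega(ta,tb,tc)}{\operatorname{Pf}\Omega(0,0,0)}=\sqrt{\det(1+t\,\Xi)}=\mathrm{ev}_{n'}\Big(\sum_j\pi_jt^j\Big).$$
This calculation does not require the matrices to commute. It gives $\langle q^k\rangle=k!\,\mathrm{ev}_{n'}(\pi_k)$. The claim follows, since $\mathrm{ev}_{n'}$ is injective in degrees at most $n'$.

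**Step 3: imposing commutativity.** The ideal $I$ consists of the functions $\sum\operatorname{tr}([X_i,X_j]F_{ij})$, where the $F_{ij}$ are polynomial maps to $M_n$. By complete reducibility, $I^{O_n}$ is obtained by taking the $F_{ij}$ equivariant. By Step 1, $I^{O_n}$ is generated as an ideal of $R^{O_n}$ by the traces $\operatorname{tr}([X_i,X_j]w)$, with $w$ a word.

Let $P$ be the quotient of $\tilde P$ by all the elements $\tau([x_i,x_j]w)$. It is the polynomial ring on the symbols $\tau(x^\alpha)$, where $x^\alpha$ runs over the commutative monomials of positive even degree. We conclude that $P\to A^{O_n}$ is onto, and that its kernel lies in the ideal generated by the elements $\pi_{n+1}(a,b,c)$.

For $f\in\mathcal U$, put $\tilde\nu(f)=\exp(\frac12\tau(\log f))$ in the degree completion of $P$. This function is multiplicative, and its image in the completion of $A$ is $\nu(f)$. Over $P$ we have
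$$\sum_j\pi_jt^j=\tilde\nu(Q(ta,tb,tc)).$$

**Step 4: the linear form.** Use the coefficients of $\phi=\frac12\log f$ as coordinates on $\mathcal U$. This polynomial change of coordinates preserves weights. The coefficients of the series $\exp\tau(\phi)$ are nonzero multiples of the monomials in the $\tau(x^\alpha)$, so they form a basis of $P$. Hence there is a unique linear form $\ell$ on $P_m$ with
$$\ell(\tilde\nu(f))=Z(f),$$
where we extend $\ell$ by zero in the other degrees. For the same reason, the elements $\tilde\nu(g^2)$, for $g\in\mathcal U$, span $P/P_{>m}$.

For every $g\in\mathcal U$,
$$\sum_j\ell\big(\tilde\nu(g^2)\pi_j\big)t^j=Z\big(g^2Q(ta,tb,tc)\big)=Z\big(Q(g-1+tga,\ tgb,\ tgc)\big).$$
Since $Z\in\mathcal Z_n$, the right side has degree at most $n$ in $t$. So $\ell$ vanishes on the ideal generated by the elements $\pi_{n+1}(a,b,c)$. By Step 3, it descends to $A^{O_n}_m$, and it realizes $Z$. ∎

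### 4.3. The counterexamples

For $k\le d$, let $\Delta_k(f)$ be the leading $k\times k$ principal minor of the symmetric matrix of the quadratic part of $f$. It has degree $k$ and weight $2k$.

**Proposition 4.3.** *Let $p=0$, $k\le d$ and $n\ge k+3$. Then $\Delta_k$ is realized, and $\det(\operatorname{tr}X_iX_j)_{1\le i,j\le k}$ is nonzero in $A$.*

*Proof.* Write $a_i,b_i,c_i$ for homogeneous components. The quadratic part of $Q(a,b,c)$ is
$$2a_2+(b_1c_1-a_1^2).$$
The first summand is linear in $(a,b,c)$. The second is quadratic in $(a,b,c)$, and as a quadratic form in $x$ it has rank at most $3$.

Expand the determinant of the sum in products of complementary minors of the two summands. Only minors of size $j\le3$ of the second summand contribute. Such a term has degree $(k-j)+2j\le k+3$. So $\Delta_k\in\mathcal Z_n$, and by Proposition 4.2 it is realized by some $\ell$.

For $\sigma\in S_k$, evaluate $\ell(\nu(f))=\Delta_k(f)$ at $f=\exp(2\sum_is_ix_ix_{\sigma(i)})$. With $E_{ij}$ denoting matrix units, this gives
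$$\ell\Big(\exp\sum_is_i\operatorname{tr}X_iX_{\sigma(i)}\Big)=\det\Big(\sum_is_i(E_{i,\sigma(i)}+E_{\sigma(i),i})\Big).$$
Compare the coefficients of $s_1\cdots s_k$. On the right, a cycle of $\sigma$ of length $l$ contributes the factor $2(-1)^{l-1}$. So
$$\ell\Big(\prod_i\operatorname{tr}X_iX_{\sigma(i)}\Big)=\operatorname{sgn}(\sigma)\,2^{\operatorname{cyc}(\sigma)},$$
where $\operatorname{cyc}(\sigma)$ is the number of cycles. Therefore
$$\ell\big(\det(\operatorname{tr}X_iX_j)\big)=\sum_\sigma2^{\operatorname{cyc}(\sigma)}=(k+1)!\neq0.\qquad∎$$

### Proof of Theorem B(2)

We find, for each bad pair, a realized polynomial of degree greater than $r$. By (5), $\Phi$ is then not injective for $O_n$, and hence not for $SO_n$.

**The pairs $(7,4)$ and $(8,5)$.** For $p=0$, take $\Delta_4$ and $\Delta_5$ respectively. Their weights are $m=8$ and $m=10$. Since $\Phi$ is onto by Lemmas 3.1 and 3.2, in characteristic zero we have
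$$\dim A_m^{SO_n}>\dim K[\mathfrak t^d]_m^{W(SO_n)}. \tag{7}$$

Now let $p\ge29$. Both $SO_7$ and $SO_8$ have Coxeter number $6$, and $2m\le p-5$. So $R_m$ is small.

Define $A_m$ over $\mathbb Z_{(p)}$ using the split form of $SO_n$, and divide by its torsion. The base change of this lattice to $K$ is a quotient of $A_m$, and it has the same character as $A_m$ has in characteristic zero. By (G2), the left side of (7) is at least as large over $K$ as in characteristic zero. The right side is unchanged, by the bases found in §3. So (7) holds over $K$.

Since $R_m$ is semisimple, $A_m^{SO_n}=C_m\oplus C_m^-$. By Lemma 3.2, $\Phi$ has a nonzero kernel on $C_m$. So (5) gives the required polynomial.

**The other bad pairs.** A polynomial realized for $(n,d)$ is realized for $(n,d+1)$, by setting $X_{d+1}=0$.

If $Z_1$ and $Z_2$ are realized for $(n_1,d)$ and $(n_2,d)$, then $Z_1Z_2$ is realized for $(n_1+n_2,d)$. Indeed, on block diagonal tuples $\nu$ is the product of the two functions $\nu$, and we apply $\ell_1\otimes\ell_2$.

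For $n=2$ we have $\nu(f)=f(z_1)$, so a polynomial of degree one is realized. Thus the existence of a realized polynomial of degree greater than the rank passes from $n$ to $n+2$. This covers odd $n\ge7$ with $d\ge4$, and even $n\ge8$ with $d\ge5$.

The square of the polynomial for $(7,4)$ is realized for $(14,4)$, and it has degree at least $8>7$. This covers even $n\ge14$ with $d=4$.

**Non-reducedness.** Commuting skew-symmetric matrices over $K$ of size at least $2$ have a common isotropic eigenvector. Indeed, a common eigenvector $v$ that is not isotropic is killed by all of them, and $v^\perp$ contains another common eigenvector. If that one is not isotropic either, the two span a plane killed by all the matrices, and this plane contains an isotropic vector.

By induction, every commuting tuple lies in a Borel subalgebra, so its orbit closure meets $\mathfrak t^d$. The elements of $\ker\Phi$ therefore vanish at all closed points, and so they are nilpotent. ∎

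## 5. Proof of Theorem C

Types $A$ and $C$ are the known cases [V, CN2], reproved in §3. For type $A$, use $\mathfrak{gl}_n=\mathfrak{sl}_n\oplus K$.

The Gram determinant of size $k=r+1$ vanishes on $\mathfrak t^k$. It remains to show that it is nonzero in $A(k)$ in the other types.

Suppose that $\mathfrak g$ contains $\mathfrak{so}_n$ with $n\ge r+4$. The Killing form restricts to a nonzero multiple of the trace form on this subalgebra. So the Gram determinant is nonzero by Proposition 4.3. This applies to $\mathfrak g=\mathfrak{so}_n$ for all $n\ge7$. It also applies through the inclusions
$$\mathfrak{so}_8\subset\mathfrak f_4,\qquad\mathfrak{so}_{10}\subset\mathfrak e_6,\qquad\mathfrak{so}_{12}\subset\mathfrak e_7\subset\mathfrak e_8.$$

For $G_2$ we use a theorem of Etingof and Kac. Let $\psi,\chi$ be the two tautological odd $\mathfrak g$-valued elements over $\Lambda(\mathfrak g^*\oplus\mathfrak g^*)$. Let $\mathcal D$ be the quotient of this exterior algebra by the coordinates of $[\psi,\psi]$, $[\psi,\chi]$ and $[\chi,\chi]$. Put $\mathsf S=(\psi,\chi)\in\mathcal D$. For $G_2$, it is proved in [EK] that $\mathsf S^3\ne0$.

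Adjoin further odd generators $\xi_i,\eta_i$ to $\mathcal D$, for $1\le i\le k$, and put $X_i=\xi_i\psi+\eta_i\chi$. These are commuting elements of $\mathfrak g$ over the even part of the resulting algebra, which is a commutative ring. So they define a point of $\operatorname{Spec}A(k)$ with values in that ring. We have
$$(X_i,X_j)=-(\xi_i\eta_j+\xi_j\eta_i)\,\mathsf S.$$
In the expansion of the determinant, each cycle of a permutation contributes through its two orientations. Hence
$$\det\big((X_i,X_j)\big)=(-1)^k(k+1)!\ \xi_1\eta_1\cdots\xi_k\eta_k\ \mathsf S^k. \tag{8}$$
For $G_2$ and $k=3$, this is nonzero. ∎

**An independent check.** For $\mathfrak{so}_n$, the nonvanishing $\mathsf S^{n-3}\ne0$ was obtained by Witten [W] and proved algebraically by Etingof [E]. By (8), this gives a second proof that the Gram determinants in Proposition 4.3 are nonzero for $n\geq7$.
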